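\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Slow extinction and the critical initial slip of the contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The initial slip exponent $\theta$ of the contact process governs the mean
number $Q(t)$ of particles produced by one seed, if $Q(t)$ is assumed to
follow a power law. We prove, in any dimension and with no scaling
hypothesis, that the running maximum of $Q(t)$ grows at least as a positive
power of time whenever the survival probability exceeds the mean-field law
$1/t$ by a power. In terms of exponents, $\delta<1$ implies $\theta>0$. In one
dimension the condition holds at the critical point for every symmetric
infection rule of finite range, so the existence of the initial slip is
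proved unconditionally there.

PACS numbers: 05.70.Ln, 64.60.Ht, 02.50.Ey
\end{abstract}

\maketitle

\section{Introduction}

When a system is placed at its critical point with a very small order
parameter, the order parameter may grow as $t^\theta$ before it decays. This
is the critical initial slip of Janssen, Schaub and Schmittmann \cite{jss}.
Tom\'e \cite{tome}, extending Ref.~\cite{to}, expressed the amplification
factor as a time correlation $Q(t)$ for models with a symmetry, and showed that
for the contact process it is the mean number of particles produced by one
seed. This identifies $\theta$ with the spreading exponent of Ref.~\cite{gt},
in agreement with field theory and simulations \cite{woh,ho}. The power law is
an input of that argument, which does not tell us whether $Q(t)$ grows at all.

Our aim is to prove that it does. Let $P(t)$ be the probability that the
contact process on $\ZZ^d$, started from one seed, is alive at time $t$.
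We show that \emph{for each $d$ and each $0<a\le1$ there are constants
$\theta_0>0$ and $t_0$, depending on nothing else, such that for $t\ge t_0$}
\begin{equation}
\int_0^tP(s)\,ds\ge t^a
\qquad\Longrightarrow\qquad
\max_{s\le t^2}Q(s)\ge t^{\theta_0}.
\label{main}
\end{equation}
No exponent is assumed to exist. If $P(t)=t^{-\delta+o(1)}$ and
$Q(t)=t^{\theta+o(1)}$, then (\ref{main}) says that $\delta<1$ implies
$\theta>0$. In one dimension we verify the hypothesis at the critical point,
for any finite range. It follows that an initial density $\rho_0$ is amplified
by a positive power of $1/\rho_0$. In two and three dimensions we do not prove
$\delta<1$, and there the conclusion remains conditional.

To our knowledge, the best lower bound in the literature is $Q(t)\ge1$, that
is, $\theta\ge0$. Sakai \cite{sakai1} proved the hyperscaling inequality
$\theta+2\delta\le d/z$, which bounds $\theta$ from above. For
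nearest-neighbor directed percolation in one dimension he proved equality
\cite{sakai2}, using the box-crossing property of Duminil-Copin, Tassion and
Teixeira \cite{dtt}. Those arguments are planar. Some hypothesis is needed in
(\ref{main}), because $Q(t)$ is bounded for the critical spread-out process in
$d>4$ \cite{hs}.

The proof rests on restarting the process from single particles. Restart
arguments are classical \cite{liggett}, and our bookkeeping is close to the
renewal argument of Menshikov \cite{men}. Steering by reflections goes back to
Bezuidenhout and Grimmett \cite{bg}, and the view from a typical particle was
developed by Swart \cite{swart}. Scales on which a connection probability is
almost constant also play a central role in the recent work of Feng
\cite{feng} on isotropic percolation.

\section{Graphical construction and symmetry}

A particle disappears at rate $1$. A particle at $x$ creates one at an empty
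site $y$ at rate $\lambda(y-x)$. The function $\lambda$ has finite support and
is invariant under reflections and permutations of the coordinates. We do not
assume criticality until Sec.~\ref{sec:app}.

We use the usual construction by Poisson death marks and arrows
\cite{liggett}. The descendants of a set of space-time points are the points
reached from it by paths that follow arrows and avoid death marks. The
descendants of one point form its cluster. Let $\xi^A_t$ be the descendants at
time $t$ of the set $A$ at time $0$, let $\xi_t=\xi^{\{0\}}_t$, and let
$\zeta$ be the extinction time of $\xi_t$. Then
\begin{equation}
P(t)=\PP(\zeta>t),\qquad Q(t)=\EE|\xi_t|,\qquad Q(s+t)\le Q(s)Q(t).
\end{equation}
By the Harris inequality, events favored by adding arrows and removing death
marks are positively correlated. We write $\bar x$ for the first coordinate of
$x$, and $m(A)=\max_{x\in A}|\bar x|$, with $m(\emptyset)=-\infty$.

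Throughout, $\tau_r,\tau_r'$ denote exponential times of mean $r$, independent
of each other and of everything else. Put
\begin{equation}
p(r)=\PP(\zeta>\tau_r),\qquad U(r)=rp(r)=\int_0^\infty e^{-t/r}P(t)\,dt .
\end{equation}
The function $p$ is nonincreasing, $U$ is nondecreasing, and
$1/2\le U(1)\le1$. Fix $0<b\le1/2$, and call a scale $r$ \emph{regular} if
\begin{equation}
U(r/2)\le(1-b)\,U(r).
\end{equation}
Since $t/r\ge1-e^{-t/r}$, every function $G\ge0$ satisfies
\begin{equation}
\EE\,G(\tau_r+\tau_r')\ge\EE\,G(\tau_r)-\tfrac12\EE\,G(\tau_{r/2}).
\label{gamma}
\end{equation}
In particular
\begin{equation}
\PP(\zeta>\tau_r+\tau_r')\ge b\,p(r)\qquad\text{for regular }r.
\label{reg}
\end{equation}

A \emph{cutoff} is a stopping time $\kappa$ of the construction with
$0<\kappa\le\zeta$. It may depend on extra independent variables revealed at
time $0$. It is \emph{free after} $t$ if $\kappa>t$ implies $\kappa=\zeta$. For
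a cutoff $\kappa$ and a finite set $A$ define
\begin{equation}
w_\kappa(r)=\frac{\PP(\kappa>\tau_r)}{p(r)},\qquad
c_A(r)=\frac{\PP(\xi^A_{\tau_r}\ne\emptyset)}{p(r)}.
\end{equation}
Directly from the definition,
\begin{equation}
\EE\min(\kappa,t)\le e\,w_\kappa(t)U(t),\qquad
\PP(\kappa>t)\le\frac{w_\kappa(r)\,p(r)}{1-e^{-t/r}}.
\label{elem}
\end{equation}

\section{Restarted trials}

Fix a finite nonempty set $A$ and a cutoff $\kappa$, and put $s_0=0$. If
$\xi^A_{s_i}$ is not empty, choose a seed $y_i$ in it by any rule that does not
look at the future. The $i$-th \emph{trial} is the cluster of $(y_i,s_i)$,
followed until $s_{i+1}=s_i+\kappa_i$. Here $\kappa_i$ is $\kappa$ evaluated on
the construction shifted to $(y_i,s_i)$, with fresh extra variables.

By the strong Markov property, each trial is a copy of the process from one
seed and is independent of the past. While it runs, its cluster is nonempty
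and contained in $\xi^A$. The intervals $[s_i,s_{i+1})$ therefore partition the
set of times at which $\xi^A$ is nonempty, and
\begin{equation}
\PP(\xi^A_{\tau_r}\ne\emptyset)=N(r)\,\PP(\kappa>\tau_r),\qquad
N(r)=\EE\sum_ie^{-s_i/r}.
\end{equation}
The function $N$ is nondecreasing. For $A=\{0\}$ it equals $1/w_\kappa$, and
for $\kappa=\zeta$ it equals $c_A$. Hence
\begin{equation}
w_\kappa(r)\ \text{is nonincreasing},\qquad c_A(r)\ \text{is nondecreasing}.
\label{mono}
\end{equation}

Take $A=\{0\}$. Let $f\ge0$ be an increasing, translation invariant function
of a finite set, with $f(\emptyset)=0$. The process contains the current trial,
so $\EE f(\xi_{\tau_r})\ge N(r)\,\EE[f(\xi_{\tau_r});\kappa>\tau_r]$. That is,
\begin{equation}
\EE[f(\xi_{\tau_r});\kappa>\tau_r]\le w_\kappa(r)\,\EE f(\xi_{\tau_r}).
\label{dom}
\end{equation}

The function $m$ is not translation invariant, but reflection symmetry gives
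\begin{equation}
\PP\big(m(\xi_{\tau_r})\ge D,\ \kappa>\tau_r\big)
\le2w_\kappa(r)\,\PP\big(m(\xi_{\tau_r})\ge D\big).
\label{reach}
\end{equation}
To see this, let a fair coin choose between $\kappa$ and its mirror image. This
changes neither side and makes the law of a trial symmetric. Given that a trial
has a point at distance at least $D$ from its seed in the first coordinate,
with probability at least $1/2$ it has one on the side away from the origin.

Taking $\kappa=\min(\zeta,\tau'_{r''})$ with $1/r+1/r''=1/r'$ in (\ref{reach}),
we find for $r>r'$
\begin{equation}
\frac{\PP(m(\xi_{\tau_r})\ge D)}{p(r)}\ge
\frac12\,\frac{\PP(m(\xi_{\tau_{r'}})\ge D)}{p(r')}.
\label{reach2}
\end{equation}

Finally, let $\kappa$ be free after $h$. On the event $\kappa>h$, start trials
at time $h$ and follow each one until it dies. With $\kappa'=\min(\kappa,h)$,
the same partition gives
$w_\kappa(r)=w_{\kappa'}(r)+\EE\sum_ie^{-s_i/r}$. By (\ref{mono}), for $r>H$,
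\[
\EE\sum_i\big(e^{-s_i/r}-e^{-s_i/H}\big)\le w_{\kappa'}(H)\le\EE\kappa'/U(H).
\]
Letting $r\to\infty$ and using (\ref{elem}), we get
$\EE\#\{i:s_i\ge H\}\le6w_\kappa(h)U(h)/U(H)$. Therefore, for every $r$,
\begin{equation}
\PP\big(\text{a trial with }s_i\ge H\text{ is running at time }\tau_r\big)
\le6\,w_\kappa(h)\,\frac{U(h)}{U(H)}\,p(r).
\label{late}
\end{equation}

\section{Families of particles}

Fix a regular scale $T$. Put $\bar Q=\EE\,Q(\tau_T)$, and let $Q_*$ be an upper
bound for $Q$ on $[0,T]$.

Give every particle present at time $s$ its own label. A new particle inherits
the label of the one that created it, and arrows that point to occupied sites
have no effect. The particles carrying the label $x$ form the \emph{family}
founded by $x$. Families partition the population, and each is contained in the
cluster of its founder. Given $\xi_s$, the lifetime $\kappa_x$ of a family is a
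cutoff for the construction shifted to $(x,s)$.

Let $\nu(s,t)$ be the mean number of families founded at time $s$ and alive at
time $s+t$. It is nonincreasing in $t$, and $P(s+t)\le\nu(s,t)\le Q(s)P(t)$.
Define
\begin{equation}
G(t)=\EE\,\nu(\tau_T,t),\qquad
Z(r)=\frac{\EE\,G(\tau'_r)}{p(r)}=\EE\sum_{x\in\xi_{\tau_T}}w_{\kappa_x}(r).
\end{equation}
By (\ref{mono}) and (\ref{reg}), $Z$ is nonincreasing and
\begin{equation}
\bar Q\ge Z(r)\ge Z(T)\ge b\qquad(r\le T).
\label{budget}
\end{equation}
Each relative drop of $Z$ thus contributes a factor to $\bar Q$. We now show
that a drop must occur where $p$ decreases, but more slowly than $1/r$.

\emph{Let $r\le r_1\le R$, with $r$ and $R$ regular, $r\le bR/4$ and
$Q_*R\le b^2T/4$. Then at least one of the following holds:}
\begin{equation}
Z(R)<\Big(1-\frac rR\Big)Z(r/2),\qquad
p(r_1)>\frac b8\,p(r),\qquad
\frac{U(R)}{U(r)}\le\frac{8}{b^3}\,\frac{r_1}{r}.
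\label{alt}
\end{equation}

Suppose that the first two fail, and write $Z_0=Z(r/2)$ and $\epsilon=r/R$. Let
$s=\tau_T$. Call a family \emph{large} if it is founded at time $s$, and
\emph{small} if it is founded at time $s+r_1$. We observe all of them at time
$s+r_1+\tau_r$, when each large family is a union of small ones. For a finite
set $A$ put
\begin{equation}
u(A)=\PP(\xi^A_{\tau_r}\ne\emptyset),\qquad
v(A)=\int_0^\infty k(t)\,\PP(\xi^A_t\ne\emptyset)\,dt,
\end{equation}
where $k(t)=(2/R)(e^{-t/R}-e^{-2t/R})$ is a probability density on $t\ge0$. We
shall bound from both sides the difference
\begin{equation}
{\cal D}=\EE\sum_{F\ \rm small}v(F)-\EE\sum_{F\ \rm large}v(F).
\end{equation}

We begin with the upper bound. The density of $s+r_1$ is at most $e^{r_1/T}$
times that of $s$. Also $\EE v(\xi_{\tau_r})\le v(\{0\})=2p(R)-p(R/2)$. So
(\ref{dom}) gives
\begin{equation}
\EE\sum_{\rm small}v(F)\le e^{r_1/T}Z_0\,[2p(R)-p(R/2)].
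\end{equation}
A family can survive only if the descendants of its present members do. Hence
the sum over large families has mean at least
$\EE\int k(t)G(r_1+\tau_r+t)\,dt$. Extend $k$ by zero to negative times. For
$t,y\ge0$ one has $k(t-y)\ge k(t)-2yR^{-2}e^{-t/R}$, and therefore
\begin{equation}
\EE\sum_{\rm large}v(F)\ge
2Z(R)p(R)-Z(R/2)p(R/2)-\frac{2(r_1+r)}{R}Z(R)p(R).
\end{equation}
Now use $(1-\epsilon)Z_0\le Z(R)\le Z(R/2)\le Z_0$, together with
$2p(R)-p(R/2)\le p(R)$ and $e^{r_1/T}-1\le2r_1/R$. The result is
\begin{equation}
{\cal D}\le8Z_0\,p(R)\,r_1/R.
\label{Dup}
\end{equation}

For the lower bound let
$\Delta(u_1,\dots,u_n)=\sum_iu_i-1+\prod_i(1-u_i)$. This is the mean of
$(X-1)_+$, where $X$ is a sum of independent Bernoulli variables of means
$u_i$. It is increasing in each argument. For $0\le\gamma\le1$ it satisfies
$\Delta(\gamma u)\ge\gamma^2\Delta(u)$, as one sees by retaining each success
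with probability $\gamma$: every success after the first is retained together
with the first with probability $\gamma^2$.

Let a large family $F$ be the union of the small families $F_i$. The Harris
inequality, applied jointly to the construction and to a time of density $k$,
gives $1-v(F)\ge\prod_i[1-v(F_i)]$. By (\ref{mono}) and the regularity of $R$,
\begin{equation}
v(A)=2p(R)c_A(R)-p(R/2)c_A(R/2)\ge2b\,p(R)\,c_A(r)=\gamma\,u(A),
\end{equation}
where $\gamma=2b\,p(R)/p(r)\le1$. A nonempty large family therefore contributes
at least $\gamma^2[\sum_iu(F_i)-1]$ to ${\cal D}$, and
\begin{equation}
{\cal D}\ge\gamma^2\Big[\EE\sum_{\rm small}u(F)-G(r_1)\Big].
\end{equation}
Here $G(r_1)\le2Z_0p(r_1)\le bZ_0p(r)/4$. The density of $s+r_1$ is at least
that of $s$ except on $[0,r_1]$. So (\ref{gamma}) and the regularity of $r$ give
\[
\EE\sum_{\rm small}u(F)\ge\EE\,G(\tau_r+\tau_r')-\frac{r_1}{T}Q_*p(r)
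\ge(b-\epsilon)Z_0p(r)-\frac{b^2}{4}p(r).
\]
Since $\epsilon\le b/4$ and $Z_0\ge b$, we obtain
\begin{equation}
{\cal D}\ge\tfrac14\gamma^2bZ_0p(r)=b^3Z_0\,p(R)^2/p(r).
\label{Dlow}
\end{equation}
Together, (\ref{Dup}) and (\ref{Dlow}) give the third alternative in
(\ref{alt}).

\section{Plateaus}

The second alternative in (\ref{alt}) says that $p$ is nearly constant, and it
needs a different argument. Given a large number $K$, call $[R/K,RK]$ a
\emph{plateau} if $p(RK)\ge(1-1/K)\,p(R/K)$. This section proves the following.

\emph{There are $K$ and $c>0$, depending only on $d$, such that if $T$ is
regular and $[1,T]$ contains $J$ plateaus with disjoint interiors, then}
\begin{equation}
\bar Q\ge c\,b\,e^{cJ}.
\label{plat}
\end{equation}

By (\ref{budget}) we may assume that $J$ is large. Let $R_1<\dots<R_J$ be the
centers of the plateaus. When discussing plateau $j$ we write $R=R_j$, $p=p(R)$
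and
\begin{equation}
r_0=RK^{-1/2},\quad r=RK^{-1/4},\quad h_j=RK^{1/4},\quad H_j=RK^{1/2}.
\end{equation}
The symbol $o(1)$ denotes a quantity that tends to zero as $K\to\infty$,
uniformly in everything but $d$. From (\ref{elem}) and
$p(RK)\le P(H_j)+\EE\min(\zeta,H_j)/(RK)$ we get
\begin{equation}
P(t)=[1+o(1)]\,p\qquad(r_0\le t\le H_j).
\label{flat}
\end{equation}

Put $\eta=1/(100d)$, and let $\ell_j$ be the largest integer such that
\begin{equation}
\PP\big(m(\xi_{\tau_R})\ge\ell_j\big)\ge\eta\,p.
\label{ell}
\end{equation}
We have $\ell_j\ge1$. Indeed $\PP(|\xi_t|=1)=-P'(t)$, so
$\PP(|\xi_{\tau_R}|=1)\le1/R=p/U(R)$, and $U(R)\ge(K-1)/2$. By the symmetry
between the coordinates, $\PP(m(\xi_{\tau_R})\ge1)\ge p/(2d)$.

\subsection{Splitting}

Let $j\ge2$, $D=\ell_{j-1}$ and $RK^{-1/8}\le t\le h_j$. Start the process from
any finite set $A$ at time $r_0$, and let $q$ be the probability that it is
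alive at time $H_j$. We claim that there is an integer $y$, depending on $A$ and
$t$, with the following property. \emph{With probability at least}
\begin{equation}
q^2/9-o(1),
\label{split}
\end{equation}
\emph{the two parts of the population at time $t$ that lie in $\{\bar x\le y\}$
and in $\{\bar x>y+16D\}$ both have descendants at time $H_j$.}

We first describe how to produce a fresh cluster. Suppose that certain occupied
sites are declared eligible at certain times, by a rule that does not look at
the future. Whenever an eligible site exists and no trial is running, start a
trial at a uniformly chosen eligible site. Stop at the first trial that reaches
age $r_0$, and call it successful. By the strong Markov property, the
construction shifted to its seed has law
$\tilde\PP=\PP(\,\cdot\,|\,\zeta>r_0)$ and is independent of what happened
before the seed was chosen.

Every eligible time before that moment lies in a failed trial. The failed
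trials have mean total duration at most
$\EE\min(\zeta,r_0)/P(r_0)\le3r_0=o(r)$. Thus, for any fixed $\epsilon>0$, the
probability that an eligible time $\epsilon r$ passes before a successful seed
is chosen is $o(1)$.

The first generation is the successful cluster obtained from the process
started at $A$, with all occupied sites eligible during $[r_0,r_0+r]$. Each
later generation is obtained inside the previous one, as follows. Let $M$ be
given by $e^{-M}=\eta/8$.
\begin{itemize}
\item While the previous cluster has age in $[r_0,Mr)$, its eligible sites are
those at distance at least $D$ from its seed in the first coordinate.
\item While it has age in $[Mr,(M+1)r)$, all its sites are eligible.
\end{itemize}
By (\ref{flat}), each such step fails with probability $o(1)$. Let $X_i$ be the
displacement in the first coordinate from the $i$-th seed to the next, and
$S_i$ the time between them. Conditionally on success, the pairs $(X_i,S_i)$
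are independent and identically distributed, and their law is invariant under
$X_i\to-X_i$.

These displacements are not all small. By (\ref{reach2}) and the definition of
$\ell_{j-1}$,
\[
\int_0^\infty e^{-s/r}\,\PP(m(\xi_s)\ge D)\,ds\ge[\eta/2-o(1)]\,rp.
\]
Ages below $r_0$ contribute $o(rp)$, and ages above $Mr$ contribute at most
$[\eta/8+o(1)]rp$. Under $\tilde\PP$, the eligible time in $[r_0,Mr)$ therefore
has mean at least $\eta r/4$. Being at most $Mr$, it exceeds $\eta r/8$ with
probability at least $\eta/(8M)$. So $|X_i|\ge D$ with probability at least
$\eta/(8M)-o(1)$.

Perform $n$ steps, where $n$ depends only on $d$. For large $K$ they end before
time $t$. Let $E$ be the event that all generations succeed and the last one
reaches age $H_j$. Then $\PP(E)\ge q-o(1)$. On $E$, let $\Xi$ be the first
coordinate of the lexicographically first site of the last generation at time
$t$ that has descendants at time $H_j$. We have $\Xi=X_1+\dots+X_n+Y$, where $Y$
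is a function of the position and time of the first seed, the $S_i$, and the
last shifted construction. Given these and the $|X_i|$, the signs of the
nonzero $X_i$ are independent and fair.

The Littlewood--Offord inequality of Erd\H{o}s \cite{erdos} states that a sum
with independent fair signs, $l$ of whose terms have modulus at least $D$, lies
in a given open interval of length $2D$ with probability at most $l^{-1/2}$. We
may therefore choose $n$ so that $\PP(y\le\Xi\le y+16D\,|\,E)\le1/4$ for all
$y$. Take the least $y$ with $\PP(\Xi\le y\,|\,E)\ge1/3$. Then also
$\PP(\Xi>y+16D\,|\,E)\ge1/3$. Each of the two parts thus has descendants at
time $H_j$ with probability at least $\PP(E)/3$. These two events are
increasing, and the Harris inequality gives (\ref{split}).

\subsection{Frequency of splittings}

Return to the process from one seed, and let $t_j$ be independent exponential
times of means $R_j$. If $RK^{-1/8}\le t_j\le h_j$, which has probability
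$1-o(1)$, apply the previous subsection with $A=\xi_{r_0}$ and $t=t_j$. This
defines two parts of $\xi_{t_j}$. Let ${\cal E}_j$ be the event that $t_j$ is in
this range, that both parts have descendants at time $H_j$, and that
$m(\xi_{t_j})\le\ell_j$. By (\ref{flat}) and (\ref{split}),
$m(\xi_{t_j})>8\ell_{j-1}$ with probability at least $[1/9-o(1)]p$. Hence
\begin{equation}
\ell_j\ge8\ell_{j-1}.
\label{ellgrow}
\end{equation}

Define cutoffs recursively, starting from $\kappa_1=\zeta$. If ${\cal E}_j$
occurs and a fair coin shows heads, put $\kappa_j=\min(\kappa_{j-1},H_j)$.
Otherwise put $\kappa_j=\kappa_{j-1}$. Write
\[
w=w_{\kappa_{j-1}}(R/K),\qquad \PP(\kappa_{j-1}>H_j)=\sigma wp.
\]
By (\ref{elem}), $\PP(\kappa_{j-1}>r_0)\le[1+o(1)]wp$, and so
$\sigma\le1+o(1)$.

The cutoff $\kappa_{j-1}$ is free after $R/K$. Condition on the past at time
$r_0$, and apply (\ref{split}) and the Cauchy--Schwarz inequality. With
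probability at least $[\sigma^2/9-o(1)]wp$, we have $\kappa_{j-1}>H_j$ and both
parts have descendants at time $H_j$. By (\ref{reach}) and (\ref{ell}), the
event $\{\kappa_{j-1}>t_j,\ m(\xi_{t_j})>\ell_j\}$ has probability at most
$2\eta wp$. Therefore
\[
\PP(\kappa_j>H_j)\le[\sigma-\sigma^2/18+\eta+o(1)]\,wp\le[0.96+o(1)]\,wp.
\]
Moreover
$\PP(\kappa_j>\tau_{RK})\le\PP(\kappa_j>H_j)+\EE\min(\kappa_{j-1},H_j)/(RK)$,
and the last term is $o(wp)$ by (\ref{elem}). For large $K$ this gives
\begin{equation}
w_{\kappa_j}(R_jK)\le0.97\,w_{\kappa_{j-1}}(R_j/K).
\label{contr}
\end{equation}

Let $\PP^*=\PP(\,\cdot\,|\,\zeta>\tau_T)$. From now on we test only the indices
$2\le j\le J'=\lfloor J/3\rfloor$. Let $N_1$ count those for which ${\cal E}_j$
occurs and $H_j\le\tau_T$. Then (\ref{contr}) and (\ref{mono}) give
$\EE^*2^{-N_1}=w_{\kappa_{J'}}(T)\le0.97^{J'-1}$. With $\beta=1/400$, Markov's
inequality yields
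\begin{equation}
\PP^*(N_1\le2\beta J)\le Ce^{-cJ}.
\label{N1}
\end{equation}
Here and in the rest of this section, $C$ and $c$ are positive constants that
depend only on $d$.

\subsection{Late extinctions}

We need both parts to have descendants at time $\tau_T$, and not only at time
$H_j$. Let $\zeta_j^\pm$ be the times at which the descendants of the two parts
die out. Call $j$ \emph{late} if ${\cal E}_j$ occurs and
$\zeta_j^\pm\le\tau_T$ for one of the signs. We show that the number $N_2$ of
late indices satisfies
\begin{equation}
\PP^*(N_2\ge\beta J)\le Ce^{-cJ}.
\label{N2}
\end{equation}

With $\chi=2K^{-1/4}$, the definition of a plateau gives
\begin{equation}
U(h_j)\le\chi\,U(H_j),\qquad U(H_i)\le\chi\,U(H_{i+1}).
\label{Ugrow}
\end{equation}
Fix $j$ and a sign. Run the trials of (\ref{late}) from time $h_j$. On
${\cal E}_j$, take the seeds among the descendants of the chosen part for as
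long as there are any. Then a trial running at or after time $\zeta_j^\pm$ must
have started at or after that time.

By (\ref{late}) with $\kappa=\zeta$, the $\PP^*$-probability that for some
tested $j$ and some sign ${\cal E}_j$ occurs and
$H_{\lfloor J/2\rfloor}<\zeta_j^\pm\le\tau_T$ is at most $6J\chi^{J/6}$. Outside
this event, each late index has a sign and a depth $k\ge1$ with $j+2k\le J$ such
that
\begin{equation}
{\cal E}_j\ \text{occurs and}\quad H_{j+k-1}<\zeta_j^\pm\le H_{j+k}.
\label{depth}
\end{equation}

Fix $j$, $k$ and the sign, and let $\kappa$ be a cutoff that is free after
$R_j/K$. Put $\kappa'=\kappa$ if (\ref{depth}) holds, and
$\kappa'=\min(\kappa,H_{j+k})$ otherwise. If $\kappa'>\tau_s$, then either
$\tau_s<\min(\kappa,H_{j+k})$, or a trial started after $H_{j+k-1}$ is running
at time $\tau_s$. Taking $s=H_{j+2k}$ and using (\ref{elem}), (\ref{late}) and
(\ref{Ugrow}), we get
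\begin{equation}
w_{\kappa'}(H_{j+2k})\le
\Big[e\,\frac{U(H_{j+k})}{U(H_{j+2k})}+6\,\frac{U(h_j)}{U(H_{j+k-1})}\Big]
w_\kappa(R_j/K)\le(9\chi)^k\,w_\kappa(R_j/K).
\end{equation}
The cutoff $\kappa'$ is free after $H_{j+k}$, so this bound can be iterated over
disjoint blocks of indices $[j,j+2k]$. The $\PP^*$-probability that
(\ref{depth}) holds for every block of a given disjoint collection, with given
signs, is thus at most $(9\chi)^{\sum k}$.

Select the first late index and its block, then the first late index beyond
that block, and so on. The selected blocks cover all late indices, so
$N_2\le3\sum k$. There are at most $4^J$ collections of disjoint blocks with
signs. Their total contribution to (\ref{N2}) is at most
$4^J(9\chi)^{\beta J/3}$. We now fix $K$ so large that this is below $e^{-J}$
and all the previous estimates hold. This proves (\ref{N2}).

\subsection{Counting the surviving particles}

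On the event $\zeta>\tau_T$, let ${\cal B}_t$ be the set of sites of $\xi_t$
that have descendants at time $\tau_T$. It is nonempty for $0\le t<\tau_T$.

Call $(x,t)$, with $x\in{\cal B}_t$, \emph{$j$-good} if there is a set of times
$t'\in[t,t+h_j]$, of measure at least $\beta R_j$, at which it has two
descendants $y,y'\in{\cal B}_{t'}$ with
\begin{equation}
|\bar y-\bar x|\le\ell_j,\qquad|\bar y'-\bar x|\le\ell_j,\qquad
|\bar y-\bar y'|>16\ell_{j-1}.
\label{good}
\end{equation}
Let $g(x,t)$ be the number of tested $j$ for which $(x,t)$ is $j$-good, and put
$g=g(0,0)$.

Say that test $j$ succeeds if $t_j\le h_j$ and the origin has two such
descendants at time $t_j$. At least $N_1-N_2$ tests succeed. Let $\phi_j$ be the
probability of success given the construction and $\tau_T$. If
$\sum_j\phi_j\le\beta J/2$, then fewer than $\beta J$ tests succeed with
conditional probability at least $1/2$. By (\ref{N1}) and (\ref{N2}), it follows
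that $\sum_j\phi_j>\beta J/2$ except with $\PP^*$-probability $Ce^{-cJ}$. The
density of $t_j$ is at most $1/R_j$, so $\phi_j\ge\beta$ implies that the origin
is $j$-good. Hence $\sum_j\phi_j\le g+\beta J/3$, and
\begin{equation}
\PP^*(g\le\beta J/6)\le Ce^{-cJ}.
\label{gtail}
\end{equation}

Next we prove a deterministic inequality of Kraft type, which says that points
that are good on many scales must be numerous. There is $\alpha>0$, depending
only on $d$, such that on the event $\zeta>\tau_T$
\begin{equation}
\int_0^{\tau_T}\sum_{x\in{\cal B}_t}e^{-\alpha g(x,t)}\,dt\ge\tau_T.
\label{kraft}
\end{equation}

Project every point $(x,t)$ to $(\bar x,t)$, and use the distances
$d_j=\max(|\Delta\bar x|/\ell_j,\,|\Delta t|/h_j)$. Let $\Gamma_j$ be the
projection of the set of $j$-good points, and put
\begin{equation}
\psi_j=\big(1-d_j(\,\cdot\,,\Gamma_j)\big)_+,\qquad
\omega_j=\exp\Big(-\alpha\sum_{j<i\le J'}\psi_i\Big).
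\end{equation}
By (\ref{ellgrow}), $d_i\le8^{j-i}d_j$ for $i>j$. So $\ln\omega_j$ is
$\alpha$-Lipschitz for $d_j$.

Let $L_j$ be the power of two in $[4\ell_j,8\ell_j)$. Divide $\ZZ$ into nested
cells of lengths $L_j$, with a common shift chosen uniformly modulo $L_{J'}$.
At time $t$, a cell of level $j$ is occupied if it meets the projection of
${\cal B}_t$. Its weight is the minimum of $\omega_j(\cdot,t)$ over the cell.
Let $W_j$ be the total weight of the occupied cells of level $j$, integrated
over time and averaged over the shift. Then $W_{J'}\ge\tau_T$, and $W_1$ is at
most the left side of (\ref{kraft}). It suffices to show that $W_{j-1}\ge W_j$.

Replace an occupied cell of weight $\omega$ by its occupied subcells. Each has
weight at least $e^{-\alpha}\omega$, and at least $\omega$ if $\psi_j$ vanishes
on the cell. We thus lose at most $\alpha\omega$, and only if the cell meets
$\{\psi_j>0\}$. We gain a further $e^{-\alpha}\omega$ if two subcells are
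occupied.

Choose a maximal subset $\Gamma\subset\Gamma_j$ whose points are at mutual
$d_j$-distances greater than $2$. The balls of radius $3$ around them cover
$\{\psi_j>0\}$. Each ball lasts a time $6h_j$ and meets at most three cells at
each time. The total loss is therefore at most
\begin{equation}
18\,\alpha\,e^{3\alpha}h_j\sum_{q\in\Gamma}\omega_j(q).
\end{equation}

For each $q\in\Gamma$, the pairs (\ref{good}) exist during a time at least
$\beta R_j$. The two points of a pair lie in different subcells. Their distance
is at most $L_j/2$, so they lie in the same cell for at least half of the
shifts. That cell has weight at least $e^{-9\alpha}\omega_j(q)$. A given cell at
a given time is used by at most five points of $\Gamma$, since these points lie
in a spatial interval shorter than $10\ell_j$ and are more than $2\ell_j$ apart.
The total gain is therefore at least
\begin{equation}
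\tfrac1{10}\,\beta\,e^{-10\alpha}R_j\sum_{q\in\Gamma}\omega_j(q).
\end{equation}
Since $h_j=K^{1/4}R_j$, the gain exceeds the loss when
$180\,\alpha e^{13\alpha}K^{1/4}\le\beta$. This proves (\ref{kraft}).

Finally we average (\ref{kraft}) over the event $\zeta>\tau_T$. By the Markov
property and the lack of memory of $\tau_T$, the left side has mean
$T\bar Q\,p(T)\,\EE^*e^{-\alpha g}$. The right side has mean
$T\,\PP(\zeta>\tau_T+\tau_T')$, which is at least $Tb\,p(T)$ by (\ref{reg}).
Hence $\bar Q\ge b/\EE^*e^{-\alpha g}$, and (\ref{gtail}) gives (\ref{plat}).

\section{Growth of the number of particles}

We can now prove (\ref{main}). Assume its hypothesis with $t$ large, and put
$Q_*=\max_{s\le t^2}Q(s)$. We may suppose that $Q_*\le t^{a/5}$, since otherwise
there is nothing to prove. Define $b$ by $1-b=2^{-a/2}$, and let
$I=\lfloor\log_2t\rfloor$.

We have $U(1)\le1$ and $U(2^I)\ge e^{-2}t^a$. The ratio $U(2^i)/U(2^{i-1})$ is
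at most $2$, and it is below $2^{a/2}$ unless $2^i$ is regular. So at least
$aI/2-3$ of the scales $2,4,\dots,2^I$ are regular. Let $T$ be the largest of
them. Submultiplicativity gives $Q(s)\le Q_*^{1+s/t^2}$, and hence
\begin{equation}
\bar Q\le2Q_*.
\label{Qbar}
\end{equation}
Discard the $\lceil aI/4\rceil$ largest regular scales. At least $aI/5$ remain.
Each remaining scale $R$ is at most $2^{-aI/4}T$, and so satisfies
$Q_*R\le b^2T/4$.

Take $K$ from (\ref{plat}). Choose integers $n$ and $N$, depending only on $d$
and $a$, such that
\begin{equation}
(1-1/K)^n\le b/8,\qquad(1-b)^{-(N-1)}>8b^{-3}K^{2n}.
\end{equation}
Divide the remaining regular scales into groups of $N$ consecutive ones. There
are at least $aI/(6N)$ groups. Let $r$ and $R$ be the first and last scales of a
group. The numbers $\log_2(R/r)$ add up to at most $I$, so at least half of the
groups have $R/r\le2^{12N/a}$. Call these groups short.

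In every group $R/r\ge U(R)/U(r)>8b^{-3}K^{2n}$. We may therefore apply
(\ref{alt}) with $r_1=K^{2n}r$, and its third alternative is excluded. If the
second holds, one of the $n$ intervals $[rK^{2i},rK^{2i+2}]$, $0\le i<n$, is a
plateau. Thus, for each short group, either
\begin{equation}
Z(R)<(1-2^{-12N/a})\,Z(r/2),
\end{equation}
or $[r,R]$ contains a plateau.

The intervals $[r/2,R]$ of different groups have disjoint interiors, and one of
the two cases occurs at least $aI/(24N)$ times. In the first case we use
(\ref{budget}), and in the second (\ref{plat}). Either way
$\bar Q\ge c'e^{c'I}$, where $c'>0$ depends only on $d$ and $a$. Together with
(\ref{Qbar}), this proves (\ref{main}).

\section{Applications}
\label{sec:app}

We now place the process at its critical point, by multiplying a nonzero
$\lambda$ by the threshold factor for survival. Then $Q(t)\ge1$ for all $t$.
Otherwise $Q(t)<1$ would persist for slightly larger rates, and
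submultiplicativity would give extinction there.

\subsection{One dimension}

If $x\in\xi_{2t}$, the origin has descendants at time $t$, and $(x,2t)$ is
reached from some site at time $t$. These events are independent, and by
self-duality each has probability $P(t)$. Hence \cite{sakai1}
\begin{equation}
\PP(x\in\xi_{2t})\le P(t)^2.
\label{hyper}
\end{equation}
By comparison with a branching random walk, the sites with $|x|>Ct$ contribute
at most $1/2$ to $Q(2t)$ for large $t$, where $C$ now depends on $\lambda$. For
$d=1$ it follows that $P(t)^2\ge1/(4Ct+2)$. The hypothesis of (\ref{main})
therefore holds with $a=1/3$ for all large $t$.

We conclude that \emph{there is an absolute constant $\theta_1>0$ such that
every critical one-dimensional contact process with symmetric rates of finite
range satisfies}
\begin{equation}
\max_{s\le t}Q(s)\ge t^{\theta_1}\qquad\text{for all large }t.
\label{d1}
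\end{equation}
In particular, if the exponent $\theta$ exists, then $\theta\ge\theta_1$.

\subsection{Finite initial density}

Let the sites be initially occupied independently with probability $\rho_0$,
and let $\sigma_x(t)$ be the occupation variables. By self-duality, the density
and the connected time correlation of the order parameter are
\begin{align}
\rho(t)&=\EE\big[1-(1-\rho_0)^{|\xi_t|}\big],\\
{\cal C}(t)&=\frac{\sum_x{\rm Cov}(\sigma_0(t),\sigma_x(0))}{\rho_0(1-\rho_0)}
=\EE\big[|\xi_t|(1-\rho_0)^{|\xi_t|-1}\big].
\end{align}
Both $\rho(t)/\rho_0$ and ${\cal C}(t)$ lie between
$Q(t)-\rho_0\EE|\xi_t|^2$ and $Q(t)$. The finite range gives
$\EE|\xi_t|^2\le C(1+t)^{2d}$. Hence both equal $Q(t)[1+O(\rho_0^{1/3})]$,
uniformly for $t\le\rho_0^{-1/(3d)}$.

The limit $\rho_0\to0$ of Ref.~\cite{tome} thus holds uniformly over a growing
interval of time. In one dimension, (\ref{d1}) gives
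\begin{equation}
\max_t\rho(t)\ge\tfrac12\,\rho_0^{\,1-\theta_1/3}
\end{equation}
for small $\rho_0$. This is the initial slip itself.

\subsection{Two and three dimensions}

Here (\ref{main}) reduces the existence of the slip to the inequality
$\delta<1$. A weak bound on the spreading also suffices. Suppose that, for some
$z>d/2$ and all large $t$, at least half of $Q(t)$ comes from sites within
distance $t^{1/z}$ of the seed. Then (\ref{hyper}) gives
$P(t)\ge c\,t^{-d/(2z)}$, and (\ref{main}) applies with any $a<1-d/(2z)$.

In two dimensions, therefore, any power-law improvement on ballistic spreading
implies $\theta>0$. In three dimensions it is enough that $z>3/2$. We have not
proved these inequalities. The numerical estimates collected in
Ref.~\cite{sakai2} satisfy them with a wide margin: $\delta\approx0.45$ and
$z\approx1.76$ for $d=2$, and $\delta\approx0.73$ and $z\approx1.90$ for $d=3$.

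\section{Conclusion}

In every dimension, survival of the contact process that is polynomially more
likely than in mean-field theory forces polynomial growth of $Q(t)$, in the
sense of (\ref{main}). Thus
\begin{equation}
\delta<1\quad\Longrightarrow\quad\theta>0.
\end{equation}
In one dimension this proves the critical initial slip for all symmetric rates
of finite range. The argument uses lattice symmetry and positive correlations,
and needs neither planarity nor a scaling form.

The constant $\theta_0$ is far below the measured exponents, and the bound
concerns the running maximum of $Q(t)$. We have not proved that $\theta$ exists,
nor the hypothesis of (\ref{main}) in two and three dimensions.

\end{document}
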